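# Mutual information and the sample size needed for statistical estimation of stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Processes with finite alphabets are estimated in $\bar d$-distance, with no assumption of non-nullness or continuity. The empirical distribution needs about $e^{hm}$ observations to recover the law of an $m$-block, where $h$ is the entropy rate. It is shown that the necessary sample size is instead governed by the mutual information $I$ between the beginning and the end of the block. For accuracy $\varepsilon$, a sample of size $\exp(\varepsilon^{-2}(I+1)\operatorname{polylog} m)$ suffices, and $\exp(cI/\varepsilon)$ letters can be necessary. The $m$-block law of every stationary process can be estimated from $e^{o(m)}$ independent blocks, and no fixed subexponential number works for all processes. For a single sample path, one estimator satisfies a finite-sample risk bound for every stationary process, and the bound tends to zero for every Bernoulli process. The results follow from a bound on the $\bar d$-covering numbers of laws with small mutual information.

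## 1. Introduction

This paper studies how many observations are needed to recover the law of a stationary process with finite alphabet. The error is measured in Ornstein's $\bar d$-distance, the least expected fraction of disagreeing letters over all couplings. An accurate estimate thus generates long strings that become true realizations after few letters are changed. The basic question is the cost of reproducing the dependence that the process has over a given length $m$.

Ornstein and Weiss [14] answered it for the empirical distribution of $m$-blocks. For a Bernoulli process, that is, one isomorphic to an i.i.d. process, this estimator is consistent from a sample of length $n$ while $m$ stays below $(\log n)/h$, and it fails beyond. Here $h$ is the entropy rate. Marton and Shields [9] reached the same length in variational distance for weak Bernoulli processes. In both cases about $e^{hm}$ observations are used, enough to see the typical blocks.

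Csiszár and Talata [5] obtained rates of convergence for empirical Markov estimators, and Talata [18] did so with the order selected by penalized maximum likelihood. These results assume that the process is non-null and has summable continuity rate. The memory of the estimators is again at most logarithmic in $n$.

In this paper it is shown that the entropy is not the obstacle. Let $P$ be any law on strings of length $m$, and suppose that the mutual information across every cut of the string is at most $I$. Then $P$ can be estimated within $\varepsilon$ from $N$ independent strings as soon as
$$
\log N\ge C\varepsilon^{-2}(I+\log^3 m)\log^4 m .
$$
The estimator does not need to know $I$. Conversely, $\exp(cI/\varepsilon)$ observed letters can be necessary. At fixed accuracy, the logarithm of the minimax sample size is therefore $I$, up to powers of $\log m$.

A companion bound shows that the $m$-block law of every stationary process can be estimated from $e^{o(m)}$ independent blocks. More precisely, an estimator that is consistent for all stationary processes exists if and only if $m=O(\log N)$. The constant $1/h$ can thus be replaced by any constant, but not by a function tending to infinity. If the mutual information grows like $m^\beta$, the minimax sample size is $\exp(m^{\beta+o(1)})$, whatever the entropy rate. Such growth is Hilberg's hypothesis for natural language; see [6, 3].

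For a single path, an estimator is given whose risk is bounded, for every stationary process, by a bias term plus an information term. The bias is Ornstein's very weak Bernoulli coefficient. This is a finite-sample form of the Ornstein–Weiss consistency theorem, in which the block length may be far larger than $\log n$.

The information between past and future was proposed as a measure of the complexity of learning by Bialek, Nemenman and Tishby [2]. Sharan, Kakade, Liang and Valiant [16] proved that if it is at most $I$, a Markov model of order $I/\varepsilon$ predicts the next letter with average divergence $\varepsilon$. That result concerns one step given the true past, and it does not control the law of a generated block. The closest structural result is that of Austin [1]: a law with small total correlation is a mixture of few laws, most of them concentrated. It suggested the positive part of Theorem 4.5, which can probably also be derived from it. It is not used in the proofs here.

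The proofs combine several known ideas. A law is rebuilt from a few of its marginals by iterative fitting [4], stopped early as in boosting [8]. Variables outside small intersections are frozen to obtain small tables, as in Nisan and Wigderson [10]. Marginals are approximated with random lists, as in contrastive estimation [11]. The final selection is by minimum distance [19]. The new step is an iteration that removes almost all free variables while losing almost no information.

The upper and lower bounds differ by a factor $1/\varepsilon$ and by logarithms in the exponent; one logarithm is shown to be necessary for general laws. No computational efficiency is claimed. For quickly decaying continuity rates, the bounds of [5, 18] are smaller than the general bound obtained here.

Section 2 fixes the notation and Section 3 defines the estimators. Section 4 states the results for block distributions, and Section 5 those for one sample path. The covering bound is proved in Section 6, the risk bounds in Section 7, and the lower bounds in Section 8.

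## 2. Distances and information measures

Let $A$ be a finite alphabet containing $0$ and $1$, and let $[m]=\{1,\dots,m\}$, $m\ge2$. Logarithms are natural unless a base is shown. The letters $c,C$ denote positive constants that depend only on $|A|$ and may change from line to line. For a law $P$ on $A^m$, $P_T$ is its marginal on $T\subset[m]$, and $Pf$ is the expectation of $f$. For a stationary process $X$, $P_m$ is the law of $X_1^m$, $H_m$ is its entropy, and $h=\lim H_m/m=\inf H_m/m$.

Let $d_m(x,y)$ be the fraction of positions at which $x,y\in A^m$ differ. The *$\bar d$-distance* of two laws on $A^m$ is
$$
\bar d(P,Q)=\min \mathbb E\,d_m(X,Y)=\max_f\,(Pf-Qf).
$$
The minimum is over couplings, and the maximum is over functions that are $1$-Lipschitz for $d_m$. This metric is convex and is bounded by the total variation distance. If $[m]$ is cut into pieces, $\bar d(P,Q)$ is at least the length-weighted average of the distances of the marginals. Equality holds if the pieces are independent under both laws. For stationary processes, $\bar d(X,Y)$ is the limit, and also the supremum, of the distances of their $m$-block laws. See [17] for these facts.

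The *cut information* of a law $P$ on $A^m$ is
$$
I(P)=\max_{0<t<m}\mathrm I(X_1^t;X_{t+1}^m),\qquad X_1^m\sim P .
$$
The *total correlation* of several random variables is the divergence of their joint law from the product of their marginals. Let $\ell$ be the smallest power of two with $\ell\ge\sqrt m$. Cut $[m]$ into consecutive intervals of length $\ell$, the last possibly shorter, and let $\tau(P)$ be the total correlation of the resulting pieces of $X_1^m$.

For a stationary process, write $I_m=I(P_m)$. Since $H_m\ge mh$,
$$
\tau(P_m)\le m\,(H_\ell/\ell-h)+\ell\log|A|=o(m). \tag{2.1}
$$

**Remark 2.1.** For a Markov chain of order $k$, $I_m\le k\log|A|$. For a function of a Markov chain with $S$ states, $I_m\le\log S$. Adjoining an independent i.i.d. coordinate to a process increases $h$ but leaves $I_m$ unchanged.

The *very weak Bernoulli coefficient* of $X$ is
$$
v_m=\mathbb E\,\bar d\big(\Pr(X_1^m\in\cdot\mid X_{-\infty}^0),\,P_m\big).
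$$
A stationary ergodic process is Bernoulli if and only if $v_m\to0$ [12, 13].

For a class $\mathcal P$ of laws on $A^m$, the *covering number* $\mathcal N(\mathcal P,\varepsilon)$ is the least number of closed $\bar d$-balls of radius $\varepsilon$ that cover $\mathcal P$. The centers may be arbitrary laws.

## 3. Minimum distance estimators

**Definition 3.1.** Let $\mathcal Q$ be a finite set of laws on $A^m$. For each pair $\nu,\nu'\in\mathcal Q$, fix a $1$-Lipschitz function $f$ with $\nu f-\nu'f=\bar d(\nu,\nu')$, and let $\mathcal F$ be the set of these functions. Given blocks $X^{(1)},\dots,X^{(N)}$, the *minimum distance estimator over $\mathcal Q$* is a minimizer over $\nu\in\mathcal Q$ of
$$
\Delta(\nu)=\max_{f\in\mathcal F}\Big|\frac1N\sum_{i=1}^N f(X^{(i)})-\nu f\Big| .
$$

**Definition 3.2.** Let $N\ge2$. For each integer $0\le q\le m\log|A|+1$, consider the two classes $\{P:I(P)\le q\}$ and $\{P:\tau(P)\le q\}$. For each class, choose at most $e^{\sqrt N}$ centers that cover it with the smallest possible radius. Let $\mathcal Q_{m,N}$ be the set of all these centers. The *block estimator* $\hat P$ is the minimum distance estimator over $\mathcal Q_{m,N}$.

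**Definition 3.3.** Given a path $X_1^n$, $n\ge4$, let $m_0$ be the largest power of two not exceeding $\sqrt n$, and let $N=\lfloor n/m_0\rfloor$. Apply the minimum distance estimator to the first $N$ disjoint $m_0$-blocks of the path, over the candidates
$$
\{\nu^{\otimes m_0/m}:\ \nu\in\mathcal Q_{m,N},\ m=2,4,8,\dots,m_0\}.
$$
Call the result $\hat\nu$. The *process estimator* $\hat X$ is the stationary process obtained by concatenating independent $\hat\nu$-distributed blocks and applying a uniform random shift.

Neither estimator has a parameter that depends on the unknown law.

## 4. Estimation of block distributions

The main result is the following covering bound. It does not require stationarity.

**Theorem 4.1.** *For all $m\ge2$, $q\ge0$ and $0<\varepsilon\le1$,*
$$
\mathcal N\big(\{P:I(P)\le q\},\varepsilon\big)\le\exp\exp\big(C\varepsilon^{-2}(q+\log^3m)\log^4m\big), \tag{4.1}
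$$
$$
\mathcal N\big(\{P:\tau(P)\le q\},\varepsilon\big)\le\exp\exp\big(C\varepsilon^{-1}(q+\sqrt m\log^2m)\big). \tag{4.2}
$$

*Proof.* See Section 6. ∎

For a law $P$ on $A^m$, put
$$
\mathcal E(P,N)=\min\left\{\log^2m\,\sqrt{\frac{I(P)+\log^3m}{\log N}},\ \ \frac{\tau(P)+\sqrt m\log^2m}{\log N}\right\}.
$$

**Theorem 4.2.** *For every law $P$ on $A^m$, the block estimator based on $N\ge2$ independent strings satisfies*
$$
\mathbb E\,\bar d(\hat P,P)\le C\,\mathcal E(P,N).
$$

*Proof.* See Section 7. ∎

The exponential dependence on the mutual information cannot be avoided, even for mixing processes.

**Theorem 4.3.** *Let $0<\varepsilon\le c$, $I\ge C$ and $m\ge I/\varepsilon$. There is a family of stationary binary processes, each a function of an irreducible aperiodic finite Markov chain, with*
$$
\sup_g I_g\le I,\qquad v_m\le \frac{I}{\varepsilon m},
$$
*for which the following holds. Suppose an estimator of $P_m$ observes $n$ letters in total, from one path or from several, and has expected $\bar d$-error at most $4\varepsilon$ throughout the family. Then $\log n\ge cI/\varepsilon$.*

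A logarithmic factor in (4.1) is also necessary.

**Proposition 4.4.** *If $q\ge C$ and $m\ge Cq\log q$, then*
$$
\mathcal N\big(\{P:I(P)\le q\},1/100\big)\ge\exp\exp(cq\log q).
$$

*Proofs.* See Section 8. ∎

The next result determines how long the blocks can be when nothing is assumed about the process.

**Theorem 4.5.** *Let $P_m$ be estimated from $N_m\ge 2$ independent copies of $X_1^m$.*

*(i) If $\liminf_m(\log N_m)/m>0$, then $\mathbb E\,\bar d(\hat P,P_m)\to0$ for every stationary process. For each stationary process, the same holds with some sequence $N_m=e^{o(m)}$.*

*(ii) If $\liminf_m(\log N_m)/m=0$, then for every sequence of estimators there is a stationary ergodic process for which the expected $\bar d$-error exceeds $1/800$ for infinitely many $m$.*

*Proof.* Part (i) follows from Theorem 4.2 and (2.1), which give consistency whenever $\log N_m/(\tau(P_m)+\sqrt m\log^2m)\to\infty$. Part (ii) is proved in Section 8. ∎

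**Remark 4.6.** The empirical distribution of $N$ blocks has entropy at most $\log N$. By Fano's inequality, it stays a positive $\bar d$-distance from $P_m$ if $\log N\le(h-\delta)m$ for a fixed $\delta>0$. Hence the block estimator needs exponentially fewer observations than the empirical distribution for *every* stationary process of positive entropy.

**Corollary 4.7.** *Fix $0<\beta<1$, $0<\varepsilon\le1/800$, and a sufficiently large $\Gamma$ depending on $\beta$. Let $N^*(m)$ be the least number of independent $m$-blocks from which $P_m$ can be estimated with expected error at most $\varepsilon$, uniformly over the stationary processes with $I_g\le\Gamma g^\beta$ for all $g$. Then there are $c',C'>0$ such that, for all large $m$,*
$$
c'm^\beta\le\log N^*(m)\le C'm^\beta\log^4m .
$$

*Proof.* The upper bound follows from Theorem 4.2. The lower bound is proved in Section 8. ∎

## 5. Estimation of processes from one path

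Estimation from one path requires some mixing [14]. In the following bound, mixing enters only through the coefficient $v_m$, which is defined for every stationary process.

**Theorem 5.1.** *For every stationary process and every $n\ge4$, the process estimator satisfies*
$$
\mathbb E\,\bar d(X,\hat X)\le\inf_{m=2,4,8,\dots}\big\{3v_m+C\,\mathcal E(P_m,n)\big\}.
$$
*In particular, the risk tends to zero for every Bernoulli process.*

*Proof.* See Section 7. ∎

The same bound holds for the distance between $X_1^n$ and $\hat X_1^n$, the loss used in [5, 18], since that distance is at most $\bar d(X,\hat X)$. Theorems 4.3 and 5.1 together give the minimax length of the path.

**Corollary 5.2.** *Let $0<\varepsilon\le c$ and $I\ge C$, and let $m\ge I/\varepsilon^2$ be a power of two. Let $n^*$ be the shortest path from which every stationary process with $v_m\le\varepsilon$ and $I_m\le I$ can be estimated with expected $\bar d$-error at most $4\varepsilon$. Then*
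$$
cI/\varepsilon\le\log n^*\le C\varepsilon^{-2}(I+\log^3m)\log^4m .
$$

**Remark 5.3.** If $v_m=O(m^{-\alpha})$ and $I_m=O(m^\beta)$, with $\alpha>0$ and $\beta\ge0$, the risk is at most $(\log n)^{-\alpha/(2\alpha+\beta)+o(1)}$. With blocks of length $O(\log n)$, the bound on the bias alone is of order $(\log n)^{-\alpha}$, which is larger when $2\alpha+\beta<1$. If $I_m$ is bounded, the risk is at most $(\log n)^{-1/2+o(1)}$, however small $\alpha$ is.

## 6. Covering bound proofs

In this section Theorem 4.1 is proved. Erasing a small fraction of a string costs little in $\bar d$-distance, so it suffices to approximate one large marginal of the law. A law can be rebuilt from a few of its marginals so that all the others are nearly preserved. Repeating this operation intersects the sets of coordinates that are read jointly, until these sets are very small. The small mutual information allows the sums over erased coordinates to be replaced by sums over short lists. In the end, the law is determined by its values at few strings.

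Until the last proof of the section, $m$ is a power of two and $1/m\le\varepsilon\le1$. Fix powers of two
$$
m=\ell_0>\ell_1>\dots>\ell_L\ge1,\qquad L\ge1,
$$
and put $\rho=\varepsilon/L$. The *$j$-blocks* are the consecutive intervals of length $\ell_j$ that partition $[m]$.

Fix numbers $1\le\theta_j\le2m\log|A|$. Let $\mathcal P$ be the class of laws such that, for each $1\le j\le L$ and each $(j-1)$-block, the $j$-blocks inside it have total correlation at most $\theta_j$. Put
$$
K_j=1+\frac2\rho\sum_{i=1}^j\theta_i\,\frac{\ell_j}{\ell_{i-1}} .
$$

**Proposition 6.1.** *There is an integer $s\le C\rho^{-1}\log m$ such that, with $b_1=m/\ell_1$ and $b_j=s\ell_{j-1}/\ell_j$ for $j\ge2$,*
$$
\mathcal N(\mathcal P,6\varepsilon)\le\exp\exp\Big(\sum_{j=1}^Lb_j\big(K_j+CL\rho^{-1}\log^2m\big)+Cs\ell_L\Big).
$$

The proof uses two lemmas. The first turns the bounds on average information into pointwise bounds.

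**Lemma 6.2.** *For every $P\in\mathcal P$ there is a function $w:A^m\to(0,1]$ with the following properties. The values $m\log w(x)$ are integers, and $\log w\ge-m^C$. The law $P^*$ proportional to $w$ satisfies $\bar d(P,P^*)\le3\varepsilon$. For every $j$-block $J$, $j\ge1$, and every $x$,*
$$
P^*(x_J\mid x_{J^c})\le e^{K_j}\pi_J(x_J), \tag{6.1}
$$
*where $\pi_J$ is the law on $A^J$ proportional to $w(\,\cdot\,,0_{J^c})$.*

*Proof.* Let $\nu,\mu$ be laws on $A^J$, with $\mu$ positive, and let $\kappa>0$. Choose $\phi$ maximizing $\nu\phi-\log\mu e^\phi$ over the $\kappa$-Lipschitz functions. Add a constant to $\phi$ so that $\nu'=e^\phi\mu$ is a law. Differentiation along the segment from $\phi$ to any other $\kappa$-Lipschitz function $\phi'$ gives $(\nu-\nu')(\phi'-\phi)\le0$. Hence
$$
\kappa\,\bar d(\nu,\nu')\le(\nu-\nu')\phi=D(\nu\|\mu)-D(\nu\|\nu')-D(\nu'\|\mu)\le D(\nu\|\mu). \tag{6.2}
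$$

We construct positive laws $\mu_J$ such that $\bar d(P_J,\mu_J)\le(L-j+1)\rho$ for each $j$-block $J$. For an $L$-block, let $\mu_J$ be the mixture of $P_J$ and the uniform law with weights $1-\rho$ and $\rho$.

Now let $J$ be a $(j-1)$-block, and let $\mu$ be the product of the $\mu_{J'}$ over the $j$-blocks $J'\subset J$. An optimal coupling defines a channel carrying $P_{J'}$ to $\mu_{J'}$. Apply these channels independently to a string with law $P_J$, and call the output law $\nu$. Then $\bar d(P_J,\nu)\le(L-j+1)\rho$, and data processing gives $D(\nu\|\mu)\le\theta_j$. By (6.2), there is a $(\theta_j/\rho)$-Lipschitz function $\phi_J$ such that $\mu_J=e^{\phi_J}\mu$ is a law within $\rho$ of $\nu$. This completes the induction, and $\bar d(P,\mu_{[m]})\le2\varepsilon$.

The function $\psi=\log\mu_{[m]}$ is the sum of the functions $\phi_J$ and of the functions $\log\mu_J$ for the $L$-blocks. Each $\phi_J$ has a nonnegative maximum, so $\phi_J\ge-\theta_j/\rho$. It follows that $-m^C\le\psi\le0$. Put $w=\exp(\lfloor m\psi\rfloor/m)$. This rounding changes the law by at most $1/m\le\varepsilon$ in total variation.

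For a $j$-block $J$, consider $\psi(x_J,x_{J^c})-\psi(x_J,0_{J^c})$ as a function of $x_J$. Only the terms $\phi_{J'}$ with $J'\supsetneq J$ contribute to its variation. By their Lipschitz bounds, it varies by at most $K_j-1$. Rounding adds at most $2/m\le1$. Thus the logarithm of $P^*(x_J\mid x_{J^c})/\pi_J(x_J)$ varies by at most $K_j$. The ratio is at most $1$ for some $x_J$, and (6.1) follows. ∎

From now on, write $P$ for $P^*$. For a positive function $G$, let $\operatorname{osc}G=\log(\max G/\min G)$. In an expression $D(P_T\|G)$, the function $G$ is understood to be normalized to a law. Fix $B\le m^C$, the same for all laws in the class, such that $\operatorname{osc}w\le B$ and every product of the $\pi_J$ over disjoint blocks is at least $e^{-B}$.

Let $T'\subset T$ be unions of $j$-blocks. Let $U$ be the set of $j$-blocks in $T\setminus T'$, and let $\pi=\prod_{J\in U}\pi_J$. A *list system* $Y$ consists of words $Y_{J,1},\dots,Y_{J,M}\in A^J$ for each $J\in U$. For $\mathbf i\in[M]^U$, write $Y_{\mathbf i}=(Y_{J,i_J})_{J\in U}$. For $u\in A^{T\setminus T'}$, let $Y[u]$ be obtained by replacing each first entry $Y_{J,1}$ with $u_J$. For a positive function $Q$ on $A^T$ and $x\in A^{T'}$, define
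$$
Q^\flat_Y(x)=\frac1{M^{|U|}}\sum_{\mathbf i\in[M]^U}\frac{Q(x,Y_{\mathbf i})}{\pi(Y_{\mathbf i})},
\qquad
Q^\sharp_Y(x,u)=\frac{Q(x,u)}{Q^\flat_{Y[u]}(x)} . \tag{6.3}
$$
These replace the marginal and the conditional law of $Q$. Since $M^{-m}Q(x,u)\le Q^\flat_{Y[u]}(x)\le e^B\max Q$, we have
$$
\operatorname{osc}Q^\flat_Y\le\operatorname{osc}Q,\qquad
\operatorname{osc}Q^\sharp_Y\le\operatorname{osc}Q+B+m\log M. \tag{6.4}
$$

With the exact marginal and conditional law, the next inequality would be an identity with no error term, by the chain rule. The lemma requires (6.1) only of $P$, and not of $Q$.

**Lemma 6.3.** *Let $M\ge me^{K_j}$. For any positive functions $Q$ on $A^T$ and $R$ on $A^{T'}$, there is a list system $Y$ such that*
$$
D(P_T\|RQ^\sharp_Y)+D(P_{T'}\|Q^\flat_Y)\le D(P_T\|Q)+D(P_{T'}\|R)+(\operatorname{osc}Q+B)\sqrt{2me^{K_j}/M}. \tag{6.5}
$$

*Proof.* Normalize $Q$ and $R$. Draw the entries $Y_{J,i}$ independently from $\pi_J$, and independently of $X\sim P$. Clearly $\mathbb E\sum_xQ^\flat_Y(x)=1$. The function $Q^\flat_Y$ is invariant under permutations of each list. Hence, for every $x$,
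$$
\mathbb E\sum_uQ^\sharp_Y(x,u)=\mathbb E\,\frac{Q(x,Y_{\mathbf 1})/\pi(Y_{\mathbf 1})}{Q^\flat_Y(x)}=1,
$$
where $\mathbf 1=(1,\dots,1)$. Indeed, the second expectation is unchanged if $\mathbf 1$ is replaced by any $\mathbf i$, and the average of the ratio over $\mathbf i$ equals $1$.

By Jensen's inequality, the normalizing constants of $Q^\flat_Y$ and of $RQ^\sharp_Y$ have nonpositive expected logarithms. The expected left side of (6.5) is therefore at most
$$
D(P_T\|Q)+D(P_{T'}\|R)+\mathbb E\log Q^\flat_{Y[X_{T\setminus T'}]}(X_{T'})-\mathbb E\log Q^\flat_Y(X_{T'}). \tag{6.6}
$$

Condition on $X_{T'}=x$, and let $p$ be the conditional law of $X_{T\setminus T'}$. By symmetry, in the first expectation we may insert each $X_J$ at an independent uniform position of its list. The resulting list system has density
$$
\Lambda(Y)=M^{-|U|}\sum_{\mathbf i}p(Y_{\mathbf i})/\pi(Y_{\mathbf i})
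$$
with respect to the law of $Y$.

By averaging, (6.1) remains true when only some of the coordinates outside $J$ are given. The chain rule then gives $p_V\le e^{K_j|V|}\pi_V$ for the marginals on any $V\subset U$. If $\mathbf i$ and $\mathbf i'$ agree exactly on $V$, the product of the two corresponding summands has expectation $\sum p_V^2/\pi_V\le e^{K_j|V|}$. Such pairs form a fraction at most $M^{-|V|}$ of all pairs. Thus
$$
\operatorname{Var}\Lambda\le(1+e^{K_j}/M)^{|U|}-1\le2me^{K_j}/M .
$$
As $Y$ varies, $\log Q^\flat_Y(x)$ stays in an interval of length $\operatorname{osc}Q+B$. So the difference of the two expectations in (6.6), which is the average over $x$ of $\mathbb E[(\Lambda-1)\log Q^\flat_Y(x)]$, is at most the last term of (6.5). Some $Y$ does at least as well as the average. ∎

*Proof of Proposition 6.1.* Set
$$
k_0=\lfloor2\rho^{-1}\log m\rfloor+1,\qquad k=Lk_0,\qquad \eta=\frac{\varepsilon^2}{3k},
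$$
$$
r=\Big\lceil\frac{m\log|A|}{\eta}\Big\rceil,\qquad s=\lceil2\rho^{-1}\log(4kr)\rceil .
$$
Each of $k$, $1/\eta$, $r$ and $K_j$ is at most $m^C$, and $2\le s\le C\rho^{-1}\log m$. For operations on $j$-blocks, use lists of length
$$
M_j=\lceil e^{K_j}m^{C_1k}\rceil .
$$
In Step 2, the constant $C_1$ is chosen so that the last term of (6.5) is at most $\eta$ in every application.

Define random sets $[m]=\mathbf T_0\supset\mathbf T_1\supset\dots\supset\mathbf T_L$, where $\mathbf T_j$ is obtained from $\mathbf T_{j-1}$ by deleting each $j$-block independently with probability $\rho$. Their law is used only to measure families of sets. The construction itself is deterministic.

*Step 1. The construction.* At level $j$ we maintain a family $\mathcal T$ of unions of $j$-blocks, and a positive function $R_T$ on $A^T$ for each $T\in\mathcal T$. At level $0$, take $\mathcal T=\{[m]\}$ and $R_{[m]}=w$, so that $D(P\|R_{[m]})=0$.

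To enter level $j$, replace $\mathcal T$ by the family of all unions $T'$ of $j$-blocks that lie in some old $T\in\mathcal T$. For each $T'$, choose such a $T$ and apply Lemma 6.3 with $Q=R_T$ and $R=P_{T'}$. Put $R_{T'}=Q^\flat_Y$. Then
$$
D(P_{T'}\|R_{T'})\le D(P_T\|R_T)+\eta .
$$
Also, $\Pr(\mathbf T_j\notin\mathcal T)$ for the new family is at most $\Pr(\mathbf T_{j-1}\notin\mathcal T)$ for the old one.

Let $\mathcal S$ be the family of all unions of exactly $s$ distinct $j$-blocks, so that $|\mathcal S|\le m^s$. Now perform $k_0$ rounds, each consisting of the following three parts.

(a) Remove from $\mathcal T$ every set that contains more than $4ke^{-\rho s}|\mathcal S|$ members of $\mathcal S$. A fixed member lies in $\mathbf T_j$ with probability at most $e^{-\rho s}$. By Markov's inequality, this removal increases $\Pr(\mathbf T_j\notin\mathcal T)$ by at most $1/(4k)$.

(b) Start with $Q\equiv1$ on $A^m$. For each $T\in\mathcal T$, apply Lemma 6.3 to the pair of sets $T\subset[m]$ and the functions $Q$ and $R_T$, obtaining a list system $Y(T)$. If some $T$ satisfies
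$$
D(P\|R_TQ^\sharp_{Y(T)})\le D(P\|Q)-\eta,
$$
call one such $T$ *chosen*, replace $Q$ by $R_TQ^\sharp_{Y(T)}$, and repeat. The divergence $D(P\|Q)$ starts at no more than $m\log|A|$, so there are at most $r$ replacements. When none is possible, (6.5) gives
$$
D(P_T\|Q^\flat_{Y(T)})\le D(P_T\|R_T)+2\eta\qquad\text{for all }T\in\mathcal T .
$$

(c) Replace every $R_T$ by $Q^\flat_{Y(T)}$. Keep in $\mathcal S$ only the members that lie in at least one set chosen in this round.

Each round multiplies $|\mathcal S|$ by at most $4kre^{-\rho s}\le e^{-\rho s/2}$. Since $\rho k_0/2>\log m$, the family $\mathcal S$ is empty at the end of the level.

*Step 2. The error.* Let $B_1=B+m\max_j\log M_j$, so that $B_1\le C_1m^C$. Suppose that at the start of a round all $R_T$ have oscillation at most $B'$, where $B'\ge B_1$. By (6.4), every $Q$ in that round, and every new $R_T$, has oscillation at most $r(B'+B_1)\le2rB'$. Entering a level does not increase oscillations. Hence these oscillations never exceed $(2r)^kB_1$. The last term of (6.5) is then at most $C_1m^{Ck}m^{-C_1k/2}$, with $C$ independent of $C_1$. This is at most $\eta$ if $C_1$ is large enough.

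At the end of level $L$, we have $\Pr(\mathbf T_L\notin\mathcal T)\le1/4$. The expected number of positions outside $\mathbf T_L$ is at most $L\rho m=\varepsilon m$. So some $T\in\mathcal T$ omits at most $2\varepsilon m$ positions. For this $T$,
$$
D(P_T\|R_T)\le(2k+L)\eta\le\varepsilon^2 .
$$
Let $\tilde P$ be the law obtained by drawing $x_T$ from the normalized $R_T$ and putting zeros elsewhere. By Pinsker's inequality, $\bar d(P,\tilde P)\le3\varepsilon$. Thus $\tilde P$ is within $6\varepsilon$ of the original law. It remains to count the possible laws $\tilde P$.

*Step 3. The values of $w$ that are used.* In (6.3), we may replace $\pi_J(u_J)$ by $w(u_J,0_{J^c})$. This only multiplies the functions by constants, and does not change $\tilde P$.

A *substitution* is a map $\sigma(x)=(x_F,y)$, where $y\in A^{F^c}$ is fixed. Call $F$ its *free set*. When the definitions are unfolded, each function of the construction becomes an explicit expression in numbers $w(\sigma x)$. We say that it *uses* these substitutions. By (6.3), the following rules hold.

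- For each $\sigma$ used by $Q$, the function $Q^\flat_Y$ uses the substitutions obtained by overwriting all free blocks of $\sigma$ in $U$ with list entries.
- The function $Q^\sharp_Y$ uses those obtained by overwriting some of these blocks, possibly none.
- In addition, for $J\in U$, both use the constant maps $x\mapsto(Y_{J,i},0_{J^c})$, and $Q^\sharp_Y$ uses $x\mapsto(x_J,0_{J^c})$.

We claim that at level $j$ every free set used by $R_T$ is a union of $j$-blocks inside $T$, and that the union of any $s$ of these blocks belongs to $\mathcal S$. This is clear on entering the level. In part (b), a free set used by $Q$ either has at most one block, or is contained in a free set used by a chosen $R_T$. Since $s\ge2$, any $s$ of its blocks form a member of $\mathcal S$ that lies in a chosen set. This member is kept in part (c), which proves the claim.

Consequently, at the end of level $j$, every free set used by any $R_T$ has fewer than $s$ of the $j$-blocks.

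*Step 4. Counting.* The *recipe* of $\tilde P$ is the list of operations needed to compute the final $R_T$ from $w$. It contains at most $r$ replacements from each round. Each replacement needs at most two $\flat$-operations to obtain its factor $R_T$, from $w$ or from the last $Q$ of the preceding round. One further $\flat$-operation produces the output. So there are at most $3kr+1\le m^C$ operations.

An operation is specified by its type, its level, its arguments, two subsets of $[m]$, and at most $mM_j$ list letters. Hence there are at most $\exp(m^C\max_jM_j)$ recipes.

Fix a recipe. For a $j$-block $J$, let $\mathcal Y_J$ consist of the zero word and all list entries for $J$ in the recipe. Then $|\mathcal Y_J|+1\le m^CM_j$. Put $\Sigma_0=\{\mathrm{id}\}$. Let $\Sigma_j^+$ consist of the substitutions obtained from a member of $\Sigma_{j-1}$ by overwriting any of its free $j$-blocks $J$ with words from $\mathcal Y_J$. Let $\Sigma_j\subset\Sigma_j^+$ consist of those with fewer than $s$ free $j$-blocks.

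By induction on $j$, the map $x\mapsto(x_J,0_{J^c})$ belongs to $\Sigma_j$ for every $j$-block $J$. By Step 3 and induction, the functions of the recipe at level $j$ use only $\Sigma_j^+$, and the functions $R_T$ at the end of that level use only $\Sigma_j$. A member of $\Sigma_{j-1}$ has at most $b_j$ free $j$-blocks, so
$$
|\Sigma_L|\le\prod_{j=1}^L(m^CM_j)^{b_j}.
$$

Therefore $\tilde P$ is determined by the recipe and by the values of $w$ on a set of at most $|\Sigma_L|\,|A|^{s\ell_L}$ strings. This set is determined by the recipe, and $w$ has at most $m^C$ possible values at each string. It follows that
$$
\log\mathcal N(\mathcal P,6\varepsilon)\le m^C\max_jM_j+C(\log m)\,|A|^{s\ell_L}\prod_{j=1}^L(m^CM_j)^{b_j}.
$$
Since $\log(m^CM_j)\le K_j+Ck\log m$ and $k\le CL\rho^{-1}\log m$, the proposition follows. ∎

*Proof of Theorem 4.1.* If $\varepsilon<12/m$, cover the whole simplex in total variation by $(3/\varepsilon)^{|A|^m}$ balls. This number is at most $\exp\exp(C/\varepsilon)$, which suffices.

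Otherwise, append zeros to reach a length that is a power of two and less than $2m$. This changes neither the cut information nor the total correlation of the pieces of length $\ell$. Deleting the appended positions at most doubles $\bar d$-distances. So it is enough to apply Proposition 6.1 with $\varepsilon/12$ in place of $\varepsilon$. We may assume $q\le m\log|A|$, and we take $\theta_j=\max(q,1)$.

For (4.1), take $\ell_j=m2^{-j}$ and $L=\log_2m$. The two halves of any block have mutual information at most $I(P)$. Here $K_j\le C(q+1)/\rho$, $b_j\le2s$ and $\ell_L=1$. The exponent in Proposition 6.1 is at most
$$
CL\cdot\frac{\log m}{\rho}\cdot\frac{q+\log^3m}{\rho}\le C\varepsilon^{-2}(q+\log^3m)\log^4m .
$$

For (4.2), take $L=1$ and $\ell_1=\ell$. Then $b_1K_1=m/\ell+2\theta_1/\rho$, and the exponent is at most
$$
C\varepsilon^{-1}\big(q+(m/\ell)\log^2m+\ell\log m\big).
$$
Since $\ell$ is of order $\sqrt m$, this proves (4.2). ∎

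## 7. Estimation proofs

**Lemma 7.1.** *Let the $N$ blocks in Definition 3.1 have an arbitrary joint law $W$ on $A^{Nm}$. For every $\nu\in\mathcal Q$, the minimum distance estimator $\hat\nu$ satisfies*
$$
\mathbb E\,\bar d(\hat\nu,\nu)\le2\,\bar d(W,\nu^{\otimes N})+2\sqrt{\frac{\log(2|\mathcal Q|^2)}{2N}} .
$$

*Proof.* By the choice of $\mathcal F$, we have $\bar d(\hat\nu,\nu)\le\Delta(\hat\nu)+\Delta(\nu)\le2\Delta(\nu)$. Couple the data optimally with a string of law $\nu^{\otimes N}$. Replacing the data by this string changes $\Delta(\nu)$ by at most their normalized Hamming distance. For the new string, apply Lemma A.1. ∎

*Proof of Theorem 4.2.* Apply Theorem 4.1 with $q=\lceil I(P)\rceil$ and with $q=\lceil\tau(P)\rceil$, choosing $\varepsilon$ so that the bound is $e^{\sqrt N}$. If this $\varepsilon$ exceeds $1$, any center is close enough. We obtain $\nu\in\mathcal Q_{m,N}$ with
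$$
\bar d(P,\nu)\le C\,\mathcal E(P,N). \tag{7.1}
$$
Moreover $|\mathcal Q_{m,N}|\le Cme^{\sqrt N}$. Lemma 7.1 with $W=P^{\otimes N}$ gives
$$
\mathbb E\,\bar d(\hat P,P)\le3\,\bar d(P,\nu)+C\sqrt{(\sqrt N+\log m)/N}.
$$
The last term is at most $C\sqrt{\log m}/\log N\le C\,\mathcal E(P,N)$. ∎

*Proof of Theorem 5.1.* If $m>\sqrt n$, then $\mathcal E(P_m,n)\ge c$ and the bound is trivial. So let $m\le m_0$ be a power of two.

Construct $X$ and a sequence of independent $P_m$-distributed blocks together, one block at a time. At each step, couple the conditional law of the next block of $X$ optimally with $P_m$. By convexity, the expected cost of a step is at most $v_m$. Hence $\bar d(P_{gm},P_m^{\otimes g})\le v_m$ for every $g$.

Choose $\nu\in\mathcal Q_{m,N}$ as in (7.1) for the law $P_m$. Put $\nu^*=\nu^{\otimes m_0/m}$ and $\delta=v_m+\bar d(P_m,\nu)$. Then, for every $g$,
$$
\bar d\big(P_{gm_0},(\nu^*)^{\otimes g}\big)\le\delta. \tag{7.2}
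$$
The logarithm of the number of candidates is at most $\sqrt N+C\log n$, and $N\ge\lfloor\sqrt n\rfloor$. Lemma 7.1 and (7.2) with $g=N$ give
$$
\mathbb E\,\bar d(\hat\nu,\nu^*)\le2\delta+C/\log n .
$$
Now let $g\to\infty$ in (7.2). The random shift does not affect the limiting bound, because $X$ is stationary. Hence $\bar d(X,\hat X)\le\delta+\bar d(\hat\nu,\nu^*)$. Taking expectations and using $\log N\ge c\log n$ proves the bound.

For a Bernoulli process, first let $n\to\infty$ and then $m\to\infty$. ∎

## 8. Lower bound proofs

The lower bounds for stationary processes use one construction. Let $\lambda$ be a law on $\{0,1\}^t$ under which each coordinate equals $1$ with probability in $[1/3,2/3]$. In this section, put $\ell=bt$. Draw $2Z$ *codewords* $u_{i,a}$, $i\le Z$, $a\in\{0,1\}$, independently from $\lambda^{\otimes b}$. By Lemma A.2, choose $\Omega\subset\{0,1\}^Z$ with $|\Omega|\ge e^{Z/8}$ and pairwise Hamming distances at least $Z/4$.

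For $\omega\in\Omega$, define a Markov chain with one idle state, which emits $0$. From the idle state, with probability $p$, the chain selects a uniform index $i$, emits $u_{i,\omega_i}$ in the next $\ell$ steps, and returns to the idle state. Otherwise it stays idle. Let $X^\omega$ be the stationary output process. The probability of not being idle is $\gamma=p\ell/(1+p\ell)$. The information across a cut is at most the entropy of the state, so
$$
\sup_gI_g\le\log2+\gamma\log(Z\ell). \tag{8.1}
$$

**Lemma 8.1.** *Suppose $16Z^3(\ell+1)^2\le e^{b/18}$. With probability at least $1/2$ over the codewords, the $m$-block laws of the processes $X^\omega$ have pairwise $\bar d$-distances at least $\gamma/96$, for all $m\ge2\ell$.*

*Proof.* A window of length $\ell$ consists of a suffix of a codeword, a run of zeros, and a prefix of a codeword; any of the three parts may be empty. Fix the lengths of the parts and the two codewords, and let $u$ be a codeword whose index differs from both. Given the window, its normalized distance from $u$ is an average of $b$ independent variables in $[0,1]$, each with mean at least $1/3$. By Lemma A.1, the distance is below $1/6$ with probability at most $e^{-b/18}$. There are at most $(2Z)^3(\ell+1)^2$ choices. So with probability at least $1/2$, none of these events occurs.

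For $\omega\ne\omega'$, let $\mathcal D$ be the set of codewords used by $X^\omega$ but not by $X^{\omega'}$. On strings of length $2\ell$, define the $2$-Lipschitz function
$$
f(x)=\max_{1\le i\le\ell}\ \max_{u\in\mathcal D}\big(1/6-d_\ell(x_i^{i+\ell-1},u)\big)_+ .
$$
It vanishes under $X^{\omega'}$. Under $X^\omega$, a word of $\mathcal D$ starts in $[\ell]$ with probability at least $\gamma/4$, and then $f=1/6$. So the $2\ell$-block laws are at distance at least $\gamma/48$. Disjoint intervals of length $2\ell$ cover at least half of $[m]$, and the claim follows. ∎

*Proof of Theorem 4.3.* Take $t=1$, let $\lambda$ be uniform, and choose $p$ so that $\gamma=1600\varepsilon\le1/2$. Put
$$
\ell=b=\lfloor(I-1)/(2\gamma)\rfloor,\qquad Z=\lfloor e^{b/100}\rfloor .
$$
For $I\ge C$, Lemma 8.1 applies, and $m\ge2\ell$. By (8.1), $\sup_gI_g\le1+2\gamma b\le I$.

Since $p\le1/\ell$, the chain is irreducible and aperiodic. From any state, it is idle $\ell$ steps later with probability at least $(1-1/\ell)^\ell\ge1/4$. Two copies can therefore be coupled to meet in expected time at most $4\ell$. Hence $v_m\le4\ell/m\le I/(\varepsilon m)$.

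The pairwise distances exceed $16\varepsilon$. By Lemma A.3, $2^{n+1}\ge e^{Z/8}$, which gives $\log n\ge cb\ge cI/\varepsilon$. ∎

*Proof of the lower bound in Corollary 4.7.* Take $t=\lceil m^{1-\beta}\rceil$, $b=\lfloor m/(2t)\rfloor$, $\gamma=1/2$ and $Z=\lfloor e^{b/100}\rfloor$. Let $\lambda$ be uniform on the two constant words. For large $m$, Lemma 8.1 applies and gives pairwise distances at least $1/192>4\varepsilon$.

A window of length $g\le\ell$ meets at most two codewords, each made of constant runs of length $t$. It has at most $(g+1)^32^{g/t+3}$ possible values. Since $g/t\le g^\beta$, this gives $I_g\le H_g\le\Gamma g^\beta$. For $g>\ell$, the same bound on $I_g$ follows from (8.1). By Lemma A.3, $2^{mN^*(m)+1}\ge e^{Z/8}$, and $b$ is of order $m^\beta$. ∎

*Proof of Theorem 4.5(ii).* Let $\mathcal M$ be the set of stationary binary laws with $\Pr(X_1=1)\in(1/3,2/3)$, in the weak topology. It is a Baire space, and the ergodic laws form a dense $G_\delta$ subset [15]. For fixed $m$, the risk of an estimator is continuous on $\mathcal M$. Hence the set $G_{m_1}$ of laws whose risk exceeds $1/800$ for some $m\ge m_1$ is open. It suffices to show that each $G_{m_1}$ is dense.

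Let $O\subset\mathcal M$ be a neighborhood of a law $\mu$. Take $p=1$, and let $\lambda$ be the $t$-block law of $\mu$. Call a codeword *$\delta$-typical* if, among its $b$ pieces, the frequency of each word of length $t$ is within $\delta$ of its $\lambda$-probability. If all codewords are $\delta$-typical, the $g$-block law of each $X^\omega$ is within $C(g/t+2^t\delta)$ of that of $\mu$ in total variation. We can therefore fix $t$, and then $\delta$, so that typicality of all codewords implies that every $X^\omega$ lies in $O$.

A codeword fails to be typical with probability at most $2^{t+1}e^{-2\delta^2b}$. Put $b=\lfloor m/(2t)\rfloor$ and $Z=\lfloor e^{\delta'b}\rfloor$, where $\delta'=\min(\delta^2,1/100)$. For large $m$, there are codewords that are all typical and satisfy the conclusion of Lemma 8.1. They give at least $e^{Z/8}$ laws in $O$, with pairwise distances at least $1/192$ at block length $m$.

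The number $Z$ grows exponentially in $m$. By the assumption on $N_m$, we have $2^{mN_m+1}<e^{Z/8}$ for infinitely many $m$. For such $m$, Lemma A.3 shows that one of these laws has risk greater than $1/800$. Thus $O$ meets $G_{m_1}$. ∎

*Proof of Proposition 4.4.* Put $b=\lfloor q/2\rfloor$, $s=\lfloor(\log_2b)/4\rfloor$ and $S=4^{s+2}$. Consider functions $g:(\{0,1\}^b)^s\to[S]$. By the Chernoff bound, two uniformly random functions agree on more than a fraction $2/S$ of the arguments with probability at most $\exp(-2^{bs}/(3S))$. So there is a family of $\lfloor\exp(2^{bs}/(6S))\rfloor\ge\exp\exp(cq\log q)$ functions, any two of which agree on at most a fraction $2/S$.

Let $U_1,\dots,U_{2s}$ be independent and uniform on $\{0,1\}^b$. Let $V$ be the list of the values $g(U_E)$ over all $s$-element sets $E\subset[2s]$. It takes at most $4^s(2s+4)\le b$ bits to write down $V$. Encode each $U_i$ in an interval of length $\lfloor m/(4s)\rfloor$, and encode $V$ in the rest of $[m]$. Use codes of relative distance at least $1/4$ that do not depend on $g$; these exist by Lemma A.2. Call the resulting law $P^g$. The information across any cut is at most $H(U_1)+H(V)\le q$.

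For distinct $g,g'$ in the family, with probability at least $7/8$ we have $g(U_E)\ne g'(U_E)$ for every $E$. In this event, any string in the support of $P^{g'}$ either encodes a different $V$, or differs in more than $s$ of the $U_i$. In both cases its distance from the encoded string is at least $1/32$. Hence $\bar d(P^g,P^{g'})\ge7/256>2/100$, and no ball of radius $1/100$ contains two of these laws. ∎

## Appendix

**Lemma A.1** (Hoeffding [7]). *Let $S$ be the average of $N$ independent variables, each taking values in an interval of length $1$. Then each of the events $S-\mathbb ES\ge u$ and $S-\mathbb ES\le-u$ has probability at most $e^{-2Nu^2}$. For any $F$ such averages, $\mathbb E\max_i|S_i-\mathbb ES_i|\le\sqrt{\log(2F)/(2N)}$.*

The second statement is the standard consequence of Hoeffding's bound $\mathbb Ee^{z(S-\mathbb ES)}\le e^{z^2/(8N)}$.

**Lemma A.2** (Gilbert–Varshamov). *There are at least $e^{Z/8}$ words in $\{0,1\}^Z$ with pairwise Hamming distances at least $Z/4$.*

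*Proof.* Choose the words greedily. By Lemma A.1, each excludes at most a fraction $e^{-Z/8}$ of all words. ∎

**Lemma A.3.** *Let $\Omega$ index a finite family of laws with pairwise $\bar d$-distances greater than $4\varepsilon$. Suppose that a possibly randomized estimator based on $n$ binary letters has expected error at most $\varepsilon$ for each of them. Then $|\Omega|\le2^{n+1}$, whatever the joint distribution of the observed letters under each law.*

*Proof.* The member of the family nearest to the estimate is the true one with probability at least $1/2$. Sum these probabilities over $\Omega$. Each of the $2^n$ possible observations contributes at most $1$ to the sum. ∎
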